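# On the frequentist optimality of exact Bayes rules for the sequential design of experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

In the sequential design of experiments, a statistician chooses what to observe, pays a cost $c$ per observation, and eventually stops and makes a decision. Given a prior, the optimal rule solves an intractable dynamic program, and little is known about its behavior at a fixed parameter. In the related fixed-budget problem, the Bayes rule can be far from optimal in the frequentist sense. We show that with optional stopping it is asymptotically optimal. Our results cover Gaussian linear experiments, including best-arm identification, under a broad class of priors, and they need no indifference zone. **(i)** At every parameter $\theta$ with finite characteristic time $T^*(\theta)$, every Bayes rule takes $(1+o(1))T^*(\theta)\log(1/c)$ observations in expectation, and its sampling proportions approach Chernoff's optimal designs. **(ii)** Off the decision boundaries its error probability is $o(c)$, so its risk attains Chernoff's lower bound. **(iii)** An optimal best-arm identification rule with prior-averaged error $\alpha$ takes $(2+o(1))T^*(\theta)\log(1/\alpha)$ observations at each instance, twice the frequentist sample complexity at level $\alpha$.

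## 1 Introduction

This paper concerns the exact Bayes solution of the sequential design problem of Chernoff (1959). A parameter $\theta$ is unknown, and $K$ experiments are available. A *rule* selects experiments one at a time, stops at a time $\tau$, and announces a decision $\hat a$. With a cost $c>0$ per observation and a terminal loss $\ell$, its risk is
$$R_c(\theta)=c\,\mathbb E_\theta[\tau]+\mathbb E_\theta[\ell(\theta,\hat a)].$$
A *Bayes rule* minimizes the average of $R_c$ under a prior $\Pi$. The best-known example is best-arm identification, also called ranking and selection. Its Bayes rule is the target that economic selection procedures approximate (Chick and Frazier, 2012). Learned exploration policies are trained toward objectives of the same form (A. Russo et al., 2026).

The frequentist benchmark as $c\to0$ is classical. A rule that is reliable at all parameters needs about $T^*(\theta)\log(1/c)$ observations at $\theta$, where $1/T^*(\theta)$ is a max–min of Kullback–Leibler divergences. Explicit procedures attaining this bound were constructed by Chernoff (1959), Albert (1961), Garivier and Kaufmann (2016), and Degenne and Koolen (2019). Degenne and Serré (2026) give a recent general treatment. Frequentist guarantees are also known for Bayesian heuristics such as top-two sampling (D. Russo, 2020; Shang et al., 2020).

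Much less is known about the Bayes rule itself. With a single experiment, its stopping region has been described in detail (Wald and Wolfowitz, 1948; Schwarz, 1962; Chernoff, 1965; Lai, 1988). With several experiments and separated hypotheses, Kiefer and Sacks (1963) determined the asymptotics of its *prior-averaged* risk. An average does not determine the risk at a given point of a continuous parameter space.

Two results suggest that the Bayes rule might not be efficient at a given point.

- Without an indifference zone, the Bayes risk is dominated by near-ties. For best-arm identification with zero-one loss, the bounds of Jang et al. (2024) place it at order $\sqrt c$, up to logarithms. A rule can therefore waste any constant multiple of $\log(1/c)$ observations and remain asymptotically Bayes.
- Komiyama (2022) asked whether the Bayes-optimal algorithm performs well in the frequentist sense, and showed that with a *fixed budget* it does not. At the means $(0,0,\Delta)$, its error decays only polynomially, whereas that of uniform sampling decays exponentially.

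To our knowledge, the question has remained open in Chernoff's original setting. *When the experimenter may choose when to stop, is the exact Bayes rule efficient at every fixed parameter?* We prove that it is, for Gaussian linear experiments.

**Overview of results.** Write $L=\log(1/c)$, and let $d$ be the dimension of $\theta$. Our main result, Theorem 3.2, states that every Bayes rule satisfies
$$\mathbb E_\theta\big|\tau-T^*(\theta)L\big|\le L^{1-\frac1{d+5}}(\log L)^C
\qquad\text{and}\qquad
\mathbb P_\theta(\hat a\text{ is wrong})\le c\,e^{-\kappa\sqrt L}$$
at every $\theta$ off the decision boundaries. Hence $R_c(\theta)\sim T^*(\theta)\,c\log(1/c)$, which is the best possible. The limit does not depend on the prior. The theorem applies in particular at the means $(0,0,\Delta)$. Corollary 4.2 transfers it to the Bayesian fixed-confidence problem.

The proof does not analyze the dynamic program. It compares the Bayes rule with rules that interrupt it, run a short side experiment, and resume it if that experiment is inconclusive. This comparison shows that the Bayes rule is also nearly optimal for priors concentrated close to $\theta$.

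**Outline of the paper.** Section 2 describes the model. Section 3 states the lower bound and the main theorem, and Section 4 treats the fixed-confidence problem. Section 5 discusses limitations and open questions, and Section 6 concludes. Complete proofs are in the appendices.

## 2 Preliminaries

### 2.1 Experiments, priors and losses

Let $x_1,\dots,x_K$ span $\mathbb R^d$. Under $\mathbb P_\lambda$, experiment $k$ returns an independent $N(\langle x_k,\lambda\rangle,1)$ observation. Known unequal variances can be absorbed into the $x_k$. We write $\|\cdot\|$ for the Euclidean norm and $B(\lambda,r)$ for an open ball. For $n\in[0,\infty)^K$, set
$$|n|=\sum_k n_k,\qquad \|y\|_n^2=\sum_k n_k\langle x_k,y\rangle^2 .$$
The all-ones vector is $\mathbf 1$, and inequalities between vectors are coordinatewise.

Rules may be randomized. The $\sigma$-field $\mathcal F_t$ is generated by the random seed and the first $t$ steps, and $N_t\in\mathbb N^K$ counts the experiments used in those steps. To define these objects for all $t$, we let the rule repeat experiment 1 after stopping, at no cost.

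Under the Bayesian measure $\mathbb P$, a parameter $\vartheta$ is drawn from $\Pi$ and the data follow $\mathbb P_\vartheta$. The posterior given $\mathcal F_t$ is $\Pi_t$. The following assumptions hold throughout, for some constant $A$.

**Assumption 2.1.** The prior has a density $\pi$ with
$$A^{-1}e^{-A\|\lambda\|^2}\le\pi(\lambda)\le A(1+\|\lambda\|)^{-d-2}.$$

This includes all nondegenerate Gaussian priors, their finite mixtures, and Laplace priors. The coordinates need not be independent, and $\pi$ need not be continuous.

**Assumption 2.2.** There are finitely many decisions, and the loss is measurable with $0\le\ell(\lambda,a)\le A(1+\|\lambda\|)$. There are finitely many disjoint nonempty open convex sets, called *cells*, whose closures cover $\mathbb R^d$. On each cell $G$, each decision $a$ is either

- *correct*, meaning that $\ell(\cdot,a)=0$ on $G$, or
- *wrong*, meaning that $\ell(\lambda,a)\ge A^{-1}\min\{1,\operatorname{dist}(\lambda,\partial G)\}$ for all $\lambda\in G$.

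Every cell has a correct decision, and every decision is wrong on some cell.

In best-arm identification, the $x_k$ are positive multiples of the coordinate vectors, and the cells are $\{\lambda:\lambda_a>\lambda_b\text{ for all }b\ne a\}$. Both the zero-one loss and the simple regret $\max_b\lambda_b-\lambda_a$ are allowed. The assumption also covers top-$m$ selection, thresholding, ranking, linear best-arm identification, and selection with an indifference zone.

Minimizing the Bayes risk is a dynamic program with nonnegative costs and finitely many actions, so a Bayes rule exists (Strauch, 1966). Our results apply to every Bayes rule.

### 2.2 The characteristic time

Let $\operatorname{Alt}(a)$ be the closure of the union of the cells on which $a$ is wrong. For a fixed $\theta$, define
$$g_a(n)=\inf_{\lambda\in\operatorname{Alt}(a)}\tfrac12\|\lambda-\theta\|_n^2,\qquad g(n)=\max_a g_a(n).$$
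Thus $g_a(n)$ is the smallest Kullback–Leibler divergence, under the design $n$, from $\theta$ to an alternative to $a$. Each $g_a$ is an infimum of nonnegative linear functions. It is therefore nondecreasing, positively homogeneous, superadditive and upper semicontinuous.

**Definition 2.3.** The *characteristic time* $T^*(\theta)\in(0,\infty]$ is given by
$$T^*(\theta)^{-1}=\max\{g(w):w\ge0,\ |w|=1\}.$$
The set of maximizers is $W^*(\theta)$.

The characteristic time is finite exactly when $\theta\notin\operatorname{Alt}(a)$ for some $a$. This holds at every point of every cell. In best-arm identification, it means that the best arm is unique.

## 3 Frequentist analysis of the Bayes rule

We first recall the benchmark, and then show that the Bayes rule meets it.

### 3.1 Lower bound for any reliable rule

**Proposition 3.1.** *Consider rules indexed by $c$ whose probability of a wrong decision is at most $c^{1-o(1)}$ at every point of every cell. If $T^*(\theta)<\infty$, then*
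$$\liminf_{c\to0}\ \mathbb E_\theta[\tau]/L\ge T^*(\theta).$$

This bound is not new. It goes back to Chernoff (1959), and to Degenne and Koolen (2019) when several decisions may be correct. Our hypothesis is pointwise rather than uniform, so we include the short proof in Appendix B.

### 3.2 Performance achieved by the Bayes rule

**Theorem 3.2.** *Let $T^*(\theta)<\infty$. There are positive constants $C,\kappa,c_0$, depending only on the model and on $\theta$, such that every Bayes rule with cost $c\le c_0$ has the following properties.*

*(a) The sample size satisfies*
$$\mathbb E_\theta\big|\tau-T^*(\theta)L\big|\le L^{1-\frac1{d+5}}(\log L)^C .$$

*(b) The distance from $N_\tau/\tau$ to $W^*(\theta)$ tends to zero in $\mathbb P_\theta$-probability as $c\to0$.*

*(c) If $\theta$ lies in a cell, then $\mathbb P_\theta(\hat a\text{ is wrong})\le c\,e^{-\kappa\sqrt L}$. Consequently,*
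$$R_c(\theta)=(1+o(1))\,T^*(\theta)\,c\log(1/c).$$

**Remark 3.3.** Any family of rules with risk at most $c^{1-o(1)}$ at every point of every cell satisfies the hypothesis of Proposition 3.1. No such family has a smaller leading constant than the Bayes rule, even at one point of a cell.

The optimality of the Bayes rule enters the proof only through the next lemma. A *probe* is a procedure that starts at a stopping time $\sigma$ and takes a bounded number $M$ of fresh observations. It then either *accepts*, announcing a decision $\tilde a$, or declines. Let $\mathsf{Acc}$ be the event that it accepts. We generate its observations separately from those of the Bayes rule, so that the two continuations are independent given $\mathcal F_\sigma$ and $\vartheta$.

**Lemma 3.4.** *For every Bayes rule and every probe, $\mathbb P$-almost surely on $\{\sigma\le\tau\}$,*
$$\mathbb E\big[\mathbb 1_{\mathsf{Acc}}\{c(\tau-\sigma)+\ell(\vartheta,\hat a)\}\,\big|\,\mathcal F_\sigma\big]\le\mathbb E\big[cM+\mathbb 1_{\mathsf{Acc}}\,\ell(\vartheta,\tilde a)\,\big|\,\mathcal F_\sigma\big].$$

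*Proof.* Let $E\in\mathcal F_\sigma$ be the part of $\{\sigma\le\tau\}$ on which the inequality fails. Modify the Bayes rule by running the probe at time $\sigma$ on $E$. If the probe accepts, stop and announce $\tilde a$. Otherwise, discard its observations and resume the Bayes rule. The Bayes risk, which is finite, changes by
$$\mathbb E\big[\mathbb 1_E\big(cM+\mathbb 1_{\mathsf{Acc}}\{\ell(\vartheta,\tilde a)-c(\tau-\sigma)-\ell(\vartheta,\hat a)\}\big)\big].$$
This is negative unless $\mathbb P(E)=0$. ∎

*Proof outline of Theorem 3.2.* We use three probes.

- The first starts at time $\tau$ and tests whether the parameter lies in a small ball on which $\hat a$ is wrong. It shows that, unless the data are atypical, the Bayes rule does not stop before $g(N_\tau)$ is close to $L$.
- The second tests cheaply whether the parameter is very close to $\theta$. If so, it completes the current design in the best way for $\theta$. It shows that the Bayes rule wastes a further block of $o(L)$ observations with probability at most $1/2$ under a localized prior. After $\log^2L$ blocks, this probability is small enough to absorb the polynomial cost of changing measure to $\mathbb P_\theta$.
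- The third controls rare runs in which early observations make $\theta$ look implausible. It gives $\mathbb P_\theta(\tau>T)\le T^{-1}e^{-\kappa\sqrt{\log T}}$ for $T\ge L\log^3L$. This bound is summable, which yields convergence in mean.

The details are in Appendix C. ∎

## 4 Bayesian fixed-confidence identification

Consider best-arm identification with zero-one loss and independent Gaussian priors. Let $S(\alpha)$ be the infimum of $\mathbb E[\tau]$ over rules with $\mathbb P(\hat a\text{ is wrong})\le\alpha$. Both quantities are averaged over the prior.

**Fact 4.1** (Jang et al., 2024). *There is a constant $C$ such that, for all small $\alpha$,*
$$C^{-1}\alpha^{-1}\le S(\alpha)\le C\alpha^{-1}\log(1/\alpha).$$

Their lower bound extends to randomized rules at the cost of a constant factor. Indeed, with probability at least $1/2$, the random seed selects a deterministic rule with error at most $2\alpha$.

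Call a rule *$\alpha$-optimal* if it attains $S(\alpha)$. Such rules exist for arbitrarily small $\alpha$, since each Bayes rule is optimal at its own error level.

**Corollary 4.2.** *At every $\theta$ with a unique best arm, $\alpha$-optimal rules satisfy, as $\alpha\to0$,*
$$\mathbb E_\theta[\tau]=(2+o(1))\,T^*(\theta)\log(1/\alpha),\qquad \mathbb P_\theta(\hat a\text{ is wrong})\le\alpha^{2-o(1)}.$$

The optimal frequentist sample complexity at level $\alpha$ is $(1+o(1))T^*(\theta)\log(1/\alpha)$ (Garivier and Kaufmann, 2016). The Bayesian optimum thus takes twice as long at each fixed instance, although its error constraint is weaker.

*Proof outline of Corollary 4.2.* By convexity of $S$, an $\alpha$-optimal rule is a Bayes rule for some cost $c$. Fact 4.1 forces $c=\alpha^{2+o(1)}$, and Theorem 3.2 applies. The details are in Appendix D. ∎

## 5 Discussion and open questions

**Comparison with a fixed budget.** In the example of Komiyama (2022), which uses a flat prior, an unlucky first observation causes the best arm to be abandoned. The budget is then spent on two tied inferior arms. With optional stopping, a long comparison of those arms has a price, and a short probe of the neglected arm may avoid it. Lemma C.6 quantifies this effect. Its tail bound is only just summable, and we make no claim about higher moments of $\tau$.

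**Other observation models.** Lemma 3.4 does not use Gaussianity. The remaining estimates do, and we have not proved Theorem 3.2 for other observation models. The most delicate ingredient is Lemma C.2(iv), which supplies the factor that makes the tail bound summable.

**Second-order terms.** We have not optimized the exponent $1/(d+5)$. The true order of $\mathbb E_\theta[\tau]-T^*(\theta)L$ for the Bayes rule remains open.

## 6 Conclusion

For Gaussian linear experiments with optional stopping, the exact Bayes rule attains Chernoff's sample size, design and risk at every fixed parameter off the decision boundaries. This holds even when its prior-averaged risk is governed by near-ties. The proof uses only that the Bayes rule cannot be improved by a side experiment whose data may be discarded.

## Appendix A. Additional background

Fix $\theta$ with $T^*=T^*(\theta)<\infty$. The letter $C$ denotes positive constants that depend only on the model and on $\theta$, and may change between occurrences. The cost $c$ is always sufficiently small.

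Let $S_{t,k}$ be the sum of the residuals $Y-\langle x_k,\theta\rangle$ over the observations $Y$ of experiment $k$ up to time $t$. For every rule, the log-likelihood ratio of $\mathbb P_\lambda$ to $\mathbb P_\theta$ on $\mathcal F_t$ is
$$H_t(\lambda)=\sum_k\langle x_k,\lambda-\theta\rangle S_{t,k}-\tfrac12\|\lambda-\theta\|_{N_t}^2.\tag{1}$$
In particular, $\mathbb P$ and $\mathbb P_\theta$ have the same null sets in each $\mathcal F_t$. We use three standard facts.

**Fact A.1.** If $\xi(n)$ is a random walk with standard Gaussian steps, then $\Pr(\max_{n\le s}|\xi(n)|\ge y)\le2e^{-y^2/(2s)}$ for all $s,y>0$.

**Fact A.2** (Anderson, 1955). Let $f\ge0$ be an even function with convex superlevel sets. Its integral over a ball of given radius is largest when the ball is centered at the origin.

**Fact A.3.** Let $\bar\lambda_m$ be the least squares estimate from $m$ fresh observations of each experiment. Under $\mathbb P_\lambda$, it is Gaussian with mean $\lambda$ and covariance $(m\sum_kx_kx_k^\top)^{-1}$. Hence
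$$\mathbb P_\lambda(\|\bar\lambda_m-\lambda\|\ge r)\le Ce^{-mr^2/C}.$$

## Appendix B. Proof of the lower bound (Proposition 3.1)

Fix $\varepsilon\in(0,1/3)$ and a decision $a$. For each $w$ in the simplex, some $\lambda$ in a cell where $a$ is wrong satisfies $\frac12\|\lambda-\theta\|_w^2<(1+\varepsilon)/T^*$. By compactness, a finite set $F$ of such points suffices for all $w$. The minimax theorem then gives a probability vector $p$ on $F$ with
$$\sum_{\lambda\in F}p_\lambda\,\tfrac12\langle x_k,\lambda-\theta\rangle^2\le(1+\varepsilon)/T^*\qquad\text{for every }k.$$

Let $t=\lfloor(1-3\varepsilon)T^*L\rfloor$. Since $\mathbb E_\theta[S_{t,k}^2]\le t$, equation (1) shows that $\sum_\lambda p_\lambda H_t(\lambda)\ge-(1-\varepsilon)L$ with $\mathbb P_\theta$-probability tending to one. On that event, $\sum_{\lambda\in F}e^{H_t(\lambda)}\ge c^{1-\varepsilon}$. Therefore
$$\mathbb P_\theta(\tau\le t,\ \hat a=a)\le o(1)+c^{-(1-\varepsilon)}\sum_{\lambda\in F}\mathbb P_\lambda(\hat a=a)=o(1).$$
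Summing over $a$ and letting $\varepsilon\to0$ proves the claim. ∎

## Appendix C. Proof of the main result (Theorem 3.2)

### Step 1: Likelihood estimates

With the convention $0/0=0$, define
$$Z_t=\Big(\sum_kS_{t,k}^2/N_{t,k}\Big)^{1/2}.$$
The first lemma is a standard peeling bound.

**Lemma C.1.** *For $u\ge1$ and $T\ge2$,*
$$\mathbb P_\theta\Big(\max_{t\le T}Z_t^2\ge2u\Big)\le(Cu^2\log T)^Ke^{-u}.$$

*Proof.* Write $S_{t,k}=\xi_k(N_{t,k})$ for independent Gaussian random walks $\xi_k$. Then $\max_{t\le T}Z_t^2/2\le\sum_kU_k$, where the variables $U_k=\max_{1\le n\le T}\xi_k(n)^2/(2n)$ are independent.

Cover $[1,T]$ by $J\le Cu\log T$ intervals whose endpoints have ratio $1+1/u$. Fact A.1 gives $\mathbb P_\theta(U_k\ge v)\le2Je^{-vu/(u+1)}$. Let $s=u/(u+2)$. Since $u/(u+1)-s\ge1/(6u)$, integrating the tail gives $\mathbb E_\theta[e^{sU_k}]\le1+12Ju$. The result follows from Markov's inequality and $su\ge u-2$. ∎

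Let $\hat\theta_t$ be the maximizer of $H_t$ for which $\hat\theta_t-\theta$ lies in the span of $\{x_k:N_{t,k}>0\}$. Put $z_t=\|\hat\theta_t-\theta\|_{N_t}$. Completing the square in (1) gives
$$H_t(\lambda)=\tfrac12z_t^2-\tfrac12\|\lambda-\hat\theta_t\|_{N_t}^2 .\tag{2}$$
Moreover, $z_t^2=\sum_k\langle x_k,\hat\theta_t-\theta\rangle S_{t,k}\le z_tZ_t$ by Cauchy–Schwarz, so $z_t\le Z_t$.

Let $\nu>0$ be the smallest nonzero eigenvalue among the matrices $\sum_{k\in I}x_kx_k^\top$, for $I\subseteq\{1,\dots,K\}$.

**Lemma C.2.** *For every rule and every $t$, the following hold.*

*(i) For $\lambda\in\mathbb R^d$ and $r\in(0,1]$,*
$$\Pi_t(B(\lambda,r))\ge C^{-1}r^d\exp\big(-C\|\lambda\|^2-\tfrac12\|\lambda-\hat\theta_t\|_{N_t}^2\big).$$

*(ii) For $R\ge0$,*
$$\int_{\|\lambda-\hat\theta_t\|_{N_t}\ge R}(1+\|\lambda\|)\,\Pi_t(d\lambda)\le C(1+t)^{d/2}e^{(Z_t^2-R^2)/2}.$$

*(iii) For $E\in\mathcal F_t$, we have $\mathbb P_\theta(E)\le C(1+t)^{d/2}\,\mathbb P(E)$.*

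*(iv) For $r>0$, there is a point $\lambda$ with $\|\lambda-\theta\|\le r$ and $\|\lambda-\hat\theta_t\|_{N_t}\le(Z_t-r\sqrt\nu)_+$.*

Part (iii) is the usual logarithmic regret bound for a mixture likelihood ratio (Robbins, 1970; Clarke and Barron, 1990).

*Proof.* Put $f(y)=\exp(-\frac12\|y\|_{N_t}^2)$, and define
$$I=\int_{B(0,1)}f(y)\,dy,\qquad D=\int f(\lambda-\hat\theta_t)\pi(\lambda)\,d\lambda.$$
By (2), the posterior density is $f(\lambda-\hat\theta_t)\pi(\lambda)/D$. Restricting to the ball of radius $(1+t)^{-1/2}$ shows that $I\ge C^{-1}(1+t)^{-d/2}$.

We have $f(v+y)+f(v-y)\ge2f(v)f(y)$, and $f(ry)\ge f(y)$ for $r\in(0,1]$. Hence
$$\int_{B(\lambda,r)}f(y-\hat\theta_t)\,dy\ge f(\lambda-\hat\theta_t)\,r^dI.\tag{3}$$

Cover $\mathbb R^d$ by unit balls centered on a fixed lattice. By Assumption 2.1, the suprema of $\pi$ over these balls are summable. Fact A.2 then gives $D\le CI$. Together with (3) and the lower bound on $\pi$, this proves (i).

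Taking $\lambda=\theta$ and $r=1$ in (3) gives
$$D\ge C^{-1}(1+t)^{-d/2}e^{-z_t^2/2}.$$
This proves (ii), because $\Pi$ has a finite first moment. It also proves (iii), because the density of $\mathbb P$ with respect to $\mathbb P_\theta$ on $\mathcal F_t$ is $e^{z_t^2/2}D$.

For (iv), take $\lambda=\hat\theta_t$ if $\|\hat\theta_t-\theta\|\le r$. Otherwise, take the point of the segment $[\theta,\hat\theta_t]$ at distance $r$ from $\theta$. Then $\lambda-\theta$ lies in the span of the sampled $x_k$, so $\|\lambda-\theta\|_{N_t}\ge r\sqrt\nu$. It follows that $\|\lambda-\hat\theta_t\|_{N_t}\le z_t-r\sqrt\nu$. ∎

### Step 2: The evidence at the stopping time

From now on, the rule is a Bayes rule.

**Lemma C.3.** *Almost surely on $\{\tau\le c^{-2},\ Z_\tau^2\le4L\}$, the following holds. Whenever $r\in(0,1]$ and $B(\lambda,3r)$ lies in a cell on which $\hat a$ is wrong,*
$$\tfrac12\|\lambda-\hat\theta_\tau\|_{N_\tau}^2\ge L-\log L-(d+3)\log(1/r)-C(1+\|\lambda\|^2).$$

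*Proof.* Fix a cell $G$, a ball $B(\lambda,3r)\subseteq G$, and a decision $a'$ that is correct on $G$. By Fact A.3, there is an $m\le CL/r^2$ such that $\bar\lambda_m$ misses the parameter by $r$ or more with probability at most $c^{d+3}$. At time $\sigma=\tau$, use the probe that computes $\bar\lambda_m$ and accepts, announcing $a'$, if $\|\bar\lambda_m-\lambda\|\le2r$.

Work on the event in the statement, and suppose that $\hat a$ is wrong on $G$. If $\vartheta\in B(\lambda,r)$, the probe accepts with probability at least $1/2$, and $\ell(\vartheta,\hat a)\ge r/A$.

The loss of $a'$ vanishes on $G$. If $\vartheta\notin G$, the probe accepts with probability at most $c^{d+3}$. Lemma C.2(ii) with $R=0$ gives $\mathbb E[\ell(\vartheta,a')\mid\mathcal F_\tau]\le Cc^{-d-2}$. Lemma 3.4 therefore yields
$$\frac r{2A}\,\Pi_\tau(B(\lambda,r))\le cKm+Cc\le\frac{CcL}{r^2}.$$
Comparing with Lemma C.2(i) proves the inequality for this ball. It holds simultaneously for all balls with rational center and radius, and then for all balls by continuity. ∎

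Introduce the quantities
$$\delta=L^{-1/(d+5)},\qquad\beta=2+2\sqrt{3T^*}\max_k\|x_k\|,\qquad\gamma=\min_{a:\,\theta\notin\operatorname{Alt}(a)}g_a(\mathbf 1)>0 .$$
If $g_a(n)>0$, then $\theta\notin\operatorname{Alt}(a)$, and superadditivity gives
$$g_a(n+s\mathbf 1)\ge g_a(n)+\gamma s\qquad\text{for all }s\ge0.\tag{4}$$

**Lemma C.4.** *There is a constant $C_1$ such that, almost surely on $\{\tau\le3T^*L,\ Z_\tau\le\beta\delta\sqrt L\}$,*
$$g(N_\tau+C_1\delta L\mathbf 1)\ge L .$$

*Proof.* Let $n=N_\tau+\delta L\mathbf 1$ and $\lambda\in\operatorname{Alt}(\hat a)$. If $\|\lambda-\theta\|^2\ge2/(\nu\delta)$, then $\frac12\|\lambda-\theta\|_n^2\ge L$.

Otherwise, $\|\lambda\|^2\le C/\delta$. The point $\lambda$ lies in the closure of a cell on which $\hat a$ is wrong. Let $B(\lambda_0,r_0)$ be a ball fixed in advance inside that cell. By convexity, the cell contains $B(\lambda',r_0/L)$, where $\lambda'=(1-1/L)\lambda+\lambda_0/L$.

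Since $1/\delta\le\delta L$, Lemma C.3 with $r=r_0/(3L)$ gives
$$\tfrac12\|\lambda'-\hat\theta_\tau\|_{N_\tau}^2\ge L-C\delta L.$$
We also have $\|\lambda'-\lambda\|_{N_\tau}\le C$ and $\|\hat\theta_\tau-\theta\|_{N_\tau}\le\beta\delta\sqrt L$. The triangle inequality now gives $\frac12\|\lambda-\theta\|_{N_\tau}^2\ge L-C\delta L$.

Combining the two cases, $g_{\hat a}(n)\ge L-C\delta L>0$. The claim follows from (4). ∎

### Step 3: Localizing the prior

An *$(m,r)$-screen* computes $\bar\lambda_m$ from fresh observations, and is *passed* if $\|\bar\lambda_m-\theta\|\le r$. Let $h(\lambda)>0$ be the probability of passing under $\mathbb P_\lambda$. Define
$$\rho_t=\mathbb E[h(\vartheta)\mid\mathcal F_t],\qquad\frac{d\mathbb Q}{d\mathbb P}=\frac{h(\vartheta)}{\rho_0}.$$
Under $\mathbb Q$, the rule is unchanged and the prior density is proportional to $h\pi$. For $X\ge0$ and a finite stopping time $\sigma$, we have $\mathbb E_{\mathbb Q}[X\mid\mathcal F_\sigma]=\mathbb E[h(\vartheta)X\mid\mathcal F_\sigma]/\rho_\sigma$. We record three consequences.

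First, when $mr^2$ is large, Fact A.3 gives
$$\rho_\sigma\ge\tfrac12\Pi_\sigma(B(\theta,r/2)),\qquad\mathbb Q\big(\vartheta\notin B(\theta,2r)\mid\mathcal F_\sigma\big)\le Ce^{-mr^2/C}/\rho_\sigma.\tag{5}$$

Second, suppose that $E\in\mathcal F_\sigma$, and that $\sigma\le T$ and $\rho_\sigma\ge\rho$ on $E$. Since $\rho_0\le1$, we have $\mathbb Q(E)\ge\rho\,\mathbb P(E)$. By Lemma C.2(iii),
$$\mathbb P_\theta(E)\le C(1+T)^{d/2}\,\mathbb Q(E)/\rho.\tag{6}$$

Third, consider a probe that runs the screen at time $\sigma$ and declines if the screen is not passed. Otherwise, it runs a second stage of $\mathcal F_\sigma$-measurable length $M'$ that ignores the screen's observations. Let $q(\vartheta)$ be the probability that the second stage accepts, given $\mathcal F_\sigma$ and $\vartheta$.

The probe then accepts with conditional probability $h(\vartheta)q(\vartheta)$. Its expected length given $\mathcal F_\sigma$ is $Km+\rho_\sigma M'$. If $\mathbb E[\mathbb 1_{\mathsf{Acc}}\ell(\vartheta,\tilde a)\mid\mathcal F_\sigma]\le Cc$, Lemma 3.4 gives, on $\{\sigma\le\tau\}$,
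$$\mathbb E_{\mathbb Q}\big[q(\vartheta)(\tau-\sigma)\mid\mathcal F_\sigma\big]\le M'+\frac{Km+C}{\rho_\sigma}.\tag{7}$$

### Step 4: Concentration of the sample size

Define the smallest total sample size still attainable at time $t$ by
$$\Phi_t=\min\{|n|:n\in[0,\infty)^K,\ n\ge N_t,\ g(n)\ge L\}.$$
The minimum exists by upper semicontinuity. By homogeneity and monotonicity of $g$,
$$\Phi_0=T^*L,\qquad t\le\Phi_t\le\Phi_{t+1}\le\Phi_t+1 .$$
Thus $\Phi_t-\Phi_0$ measures the observations wasted so far.

In this step, $\mathbb Q$ and $\rho_t$ refer to the screen with $r=\delta$ and $m=\lceil\delta^{-2}\log^2L\rceil$. We call a quantity *negligible* if it is $O(L^{-p})$ for every $p$, uniformly over the rules and histories considered.

**Lemma C.5.** *There is a constant $C_2$ such that the following holds for every stopping time $\sigma$. Almost surely on*
$$\{\sigma\le\tau,\ \Phi_\sigma\le2T^*L,\ Z_\sigma^2\le2\log(1/\delta)\},$$
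*we have $\rho_\sigma\ge\delta^{d+1}/C$ and*
$$\mathbb Q\big(\Phi_\tau\ge\Phi_\sigma+C_2\delta L\mid\mathcal F_\sigma\big)\le\tfrac12 .$$

*Proof.* The bound on $\rho_\sigma$ follows from (5) and Lemma C.2(i) with $\lambda=\theta$. By (5) again, $\mathbb Q(\vartheta\notin B(\theta,2\delta)\mid\mathcal F_\sigma)$ is negligible. Since $\delta^{-(d+5)}=L$, we also have
$$(Km+C)/\rho_\sigma\le C\delta^{-(d+3)}\log^2L\le\delta L.\tag{8}$$

*Future deviations.* Condition on $\mathcal F_\sigma$ and on $\vartheta=\lambda\in B(\theta,2\delta)$. Consider any continuation up to a total of $t\le3T^*L$ observations. Let $\xi_k'$ be the Gaussian random walk formed by the future noise of experiment $k$. The triangle inequality in $\mathbb R^K$ gives
$$Z_t\le Z_\sigma+\|\lambda-\theta\|_{N_t}+\Big(\sum_k\max_{1\le j\le3T^*L}\xi_k'(j)^2/j\Big)^{1/2}.$$
The first term is at most $\delta\sqrt L$, and the second is at most $(\beta-2)\delta\sqrt L$. By a union bound, the third exceeds $\delta\sqrt L$ with probability at most $CLe^{-\delta^2L/(2K)}$. Hence, outside an event of negligible probability,
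$$Z_t\le\beta\delta\sqrt L\qquad\text{for all }\sigma\le t\le3T^*L.\tag{9}$$

*The second stage.* Let $n^\circ$ attain $\Phi_\sigma$, and choose $a$ with $g_a(n^\circ)\ge L$. These choices depend only on $N_\sigma$. Let $n$ be the vector $n^\circ+\gamma^{-1}(2\beta+1)\delta L\mathbf 1$, rounded up coordinatewise. By (4),
$$|n|\le\Phi_\sigma+C\delta L\le3T^*L,\qquad 2g_a(n)\ge U^2:=2L\big(1+(2\beta+1)\delta\big).$$

The second stage samples until the counts equal $n$, so $M'=|n|-\sigma$. Let $Z'$ and $\hat\theta'$ be computed from its data together with the data up to time $\sigma$. It accepts, announcing $a$, if $Z'\le\beta\delta\sqrt L$. By (9), $\mathbb E_{\mathbb Q}[1-q(\vartheta)\mid\mathcal F_\sigma]$ is negligible.

When the second stage accepts, every $\lambda\in\operatorname{Alt}(a)$ satisfies $\|\lambda-\hat\theta'\|_n\ge U-Z'>0$. Since $U\le2\sqrt L$,
$$(U-Z')^2-Z'^2=U^2-2UZ'\ge2L(1+\delta).$$
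The loss of $a$ vanishes almost everywhere outside $\operatorname{Alt}(a)$. By Lemma C.2(ii), its posterior expectation given these data is therefore at most $CL^{d/2}e^{-L(1+\delta)}\le c$.

We may generate the second-stage data whether or not the screen is passed. The tower property then gives $\mathbb E[\mathbb 1_{\mathsf{Acc}}\ell(\vartheta,a)\mid\mathcal F_\sigma]\le c$. Thus (7) and (8) yield
$$\mathbb E_{\mathbb Q}\big[q(\vartheta)(\tau-\sigma)\mid\mathcal F_\sigma\big]\le\Phi_\sigma-\sigma+C\delta L.\tag{10}$$

*The comparison.* Put $\tau'=\min\{\tau,3T^*L\}$ and $\Phi'=\min\{\Phi_\tau,3T^*L\}$. We have
$$\tau'-\sigma\le q(\vartheta)(\tau-\sigma)+3T^*L\,(1-q(\vartheta)).$$
So (10) gives $\mathbb E_{\mathbb Q}[\tau'\mid\mathcal F_\sigma]\le\Phi_\sigma+C\delta L$.

Now apply (9) to the Bayes rule's own continuation. By Lemma C.4, $\Phi'\le\tau'+KC_1\delta L$ outside an event of negligible conditional $\mathbb Q$-probability. Therefore
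$$\mathbb E_{\mathbb Q}[\Phi'-\Phi_\sigma\mid\mathcal F_\sigma]\le C\delta L .$$
The variable $\Phi'-\Phi_\sigma$ is nonnegative. Let $C_2$ be twice the last constant. Since $\Phi_\sigma+C_2\delta L\le3T^*L$, Markov's inequality completes the proof. ∎

We now iterate the lemma. Let $J=\lceil\log^2L\rceil$ and $b=C_2\delta L+1$. For $0\le j\le J$, let $\sigma_j$ be the first $t\le\tau$ with $\Phi_t\ge T^*L+jb$, and set $\sigma_j=\infty$ if there is none. When $\sigma_j$ is finite,
$$\sigma_j\le\Phi_{\sigma_j}\le T^*L+jb+1\le2T^*L .$$
Define the decreasing events
$$E_j=\Big\{\sigma_j<\infty,\ \max_{t\le\sigma_j}Z_t^2\le2\log(1/\delta)\Big\}\in\mathcal F_{\sigma_j}.$$
On $E_{j+1}$ we have $\Phi_\tau\ge\Phi_{\sigma_j}+C_2\delta L$. Lemma C.5 gives $\mathbb Q(E_{j+1})\le\mathbb Q(E_j)/2$. By (6),
$$\mathbb P_\theta(E_J)\le CL^{d/2}\delta^{-(d+1)}2^{-J},$$
which is negligible.

Let $\Omega=\{\max_{t\le3T^*L}Z_t^2\le2\log(1/\delta)\}\setminus E_J$. By Lemma C.1,
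$$\mathbb P_\theta(\Omega^c)\le\delta(\log L)^C.\tag{11}$$
On $\Omega$ we have $\sigma_J=\infty$, and so $\tau<T^*L+Jb$. Lemma C.4 then applies. By the definition of $T^*$, it implies that $\tau+KC_1\delta L\ge T^*L$. Hence, almost surely on $\Omega$,
$$|\tau-T^*L|\le C\delta L\log^2L\qquad\text{and}\qquad g(N_\tau+C_1\delta L\mathbf 1)\ge L.\tag{12}$$

### Step 5: The tail of the sample size

**Lemma C.6.** *There is a $\kappa>0$ such that, for all integers $T\ge L\log^3L$,*
$$\mathbb P_\theta(\tau>T)\le T^{-1}e^{-\kappa\sqrt{\log T}}.$$

*Proof.* Choose a decision $a$ and a constant $r\in(0,1]$ with $\operatorname{dist}(\theta,\operatorname{Alt}(a))\ge4r$. Set
$$\kappa=r\sqrt\nu/8,\qquad\zeta=\sqrt{2\log T}+\kappa,\qquad m=\lceil\log^2T\rceil,\qquad s=\lfloor T/m\rfloor.$$
In this proof, $\mathbb Q$ and $\rho_t$ refer to the $(m,r)$-screen.

Fix $t\le T$, and work on $\{\tau\ge t,\ Z_t\le\zeta\}$. Lemma C.2(iv) gives a point $\lambda$ within $r/4$ of $\theta$ such that $\|\lambda-\hat\theta_t\|_{N_t}\le\sqrt{2\log T}-\kappa$. The ball $B(\lambda,r/4)$ lies in $B(\theta,r/2)$. By (5) and Lemma C.2(i),
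$$\rho_t\ge C^{-1}T^{-1}e^{\kappa\sqrt{2\log T}}.\tag{13}$$

By Fact A.3, there is an integer $m'\le C(L+\log T)$ such that $\bar\lambda_{m'}$ misses the parameter by $r$ or more with probability at most $cT^{-d-2}$. Let the second stage compute $\bar\lambda_{m'}$ and accept, announcing $a$, if $\|\bar\lambda_{m'}-\theta\|\le3r$. Then $q\ge3/4$ on $B(\theta,2r)$, and $q\le cT^{-d-2}$ on $\operatorname{Alt}(a)$.

Lemma C.2(ii) gives $\mathbb E[\ell(\vartheta,a)\mid\mathcal F_t]\le CT^{d/2+2}$. Hence $\mathbb E[\mathbb 1_{\mathsf{Acc}}\ell(\vartheta,a)\mid\mathcal F_t]\le Cc$, and (7) applies. Together with (5) and Markov's inequality, it gives
$$\mathbb Q(\tau>t+s\mid\mathcal F_t)\le\frac{Ce^{-mr^2/C}}{\rho_t}+\frac{4}{3s}\Big(Km'+\frac{Km+C}{\rho_t}\Big).$$
By (13), the right side is at most
$$CTe^{-(\log^2T)/C}+\frac{C(L+\log T)\log^2T}{T}+C(\log T)^4e^{-\kappa\sqrt{2\log T}}.$$
This tends to zero as $c\to0$, uniformly in $T\ge L\log^3L$. In particular, it is at most $1/2$.

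Let $F_j=\{\tau>js,\ \max_{t\le js}Z_t\le\zeta\}$. Applying the last bound at the times $0,s,\dots,(m-1)s$ gives $\mathbb Q(F_m)\le2^{-m}$. By (6), (13) and Lemma C.1,
$$
\begin{aligned}
\mathbb P_\theta(\tau>T)&\le\mathbb P_\theta(F_m)+\mathbb P_\theta\Big(\max_{t\le T}Z_t>\zeta\Big)\\
&\le CT^{d/2+1}2^{-m}+(C\log^3T)^K\,T^{-1}e^{-\kappa\sqrt{2\log T}}.
\end{aligned}
$$
For large $T$, this is at most $T^{-1}e^{-\kappa\sqrt{\log T}}$. ∎

### Step 6: Conclusion

*Part (a).* Let $T_0=\lceil L\log^3L\rceil$. By (12),
$$\mathbb E_\theta|\tau-T^*L|\le C\delta L\log^2L+(T^*L+T_0)\,\mathbb P_\theta(\Omega^c)+\sum_{T\ge T_0}\mathbb P_\theta(\tau>T).$$
The series is bounded by a constant, by Lemma C.6. By (11), the right side is at most $\delta L(\log L)^C$, as claimed.

*Part (b).* On $\Omega$, put $n=N_\tau+C_1\delta L\mathbf 1$. By (12), uniformly on $\Omega$,
$$\Big\|\frac n{|n|}-\frac{N_\tau}\tau\Big\|\to0\qquad\text{and}\qquad g\Big(\frac n{|n|}\Big)\ge\frac L{|n|}\to\frac1{T^*}.$$
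Since $g$ is upper semicontinuous on the compact simplex, the distance from $n/|n|$ to $W^*(\theta)$ tends to zero. The claim follows from (11).

*Part (c).* Let $\theta$ lie in a cell $G$, and fix $r\in(0,1]$ with $B(\theta,4r)\subseteq G$. Suppose that $\hat a$ is wrong on $G$, that $\tau\le c^{-2}$, and that $Z_\tau^2\le4L$. The point $\lambda$ given by Lemma C.2(iv) satisfies $B(\lambda,3r)\subseteq G$. Lemma C.3 therefore yields
$$\tfrac12(Z_\tau-r\sqrt\nu)_+^2\ge L-\log L-C .$$
For small $c$, this implies that $\frac12Z_\tau^2\ge L+r\sqrt{\nu L}$. The same inequality holds trivially if $Z_\tau^2>4L$. By Lemmas C.6 and C.1,
$$\mathbb P_\theta(\hat a\text{ is wrong})\le2c^2+(CL^3)^K\,c\,e^{-r\sqrt{\nu L}}\le c\,e^{-r\sqrt{\nu L}/2}.$$
Thus the expected terminal loss is $o(c)$. The expression for $R_c(\theta)$ now follows from part (a). ∎

## Appendix D. Proof of the fixed-confidence result (Corollary 4.2)

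The function $S$ is nonincreasing on $[0,1]$ and finite on $(0,1]$. It is convex, because rules can be mixed. For small $\alpha$, let $-s$ be a subgradient of $S$ at $\alpha$, so that
$$S(\alpha')\ge S(\alpha)-s(\alpha'-\alpha)\qquad\text{for all }\alpha'\in[0,1].\tag{14}$$

Taking $\alpha'=\alpha/2$ and using Fact 4.1 gives $s\le C\alpha^{-2}\log(1/\alpha)$. For $\alpha'=\alpha\log^2(1/\alpha)$, Fact 4.1 gives $S(\alpha')\le S(\alpha)/2$, and so $s\ge C^{-1}\alpha^{-2}/\log^2(1/\alpha)$. Hence $c=1/s$ satisfies
$$\log(1/c)=(2+o(1))\log(1/\alpha).$$

Now consider any rule, with prior-averaged error $\alpha'$. By (14), its Bayes risk at cost $c$ is at least
$$cS(\alpha')+\alpha'\ge cS(\alpha)+\alpha.$$
An $\alpha$-optimal rule has Bayes risk at most $cS(\alpha)+\alpha$, so it is a Bayes rule for this cost. Parts (a) and (c) of Theorem 3.2 complete the proof. ∎
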